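# Complete quenching of qubit decoherence under strong amplitude-damping noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit coupled strongly to amplitude-damping noise is known to retain part of its coherence forever. We prove that it can retain all but an arbitrarily small part if its frequency is modulated at the beginning and at the end of the storage period. For modulation amplitude $\Omega$ and noise cutoff $\omega_c$, the error is exponentially small in $\sqrt{\Omega/\omega_c}$ for every storage time. No control of the same strength improves this law beyond the constant in the exponent. Below the critical coupling, no write and read operations leave any long-time memory. Above it, a stored Bell pair can keep a concurrence and a teleportation fidelity arbitrarily close to one.

*Introduction*—Error correction and dynamical decoupling protect a qubit only while they are being applied. Wu [1] studied a passive alternative, in which strong coupling to amplitude-damping noise halts the decoherence after a transient. The cause is a bound state of the qubit and its environment [2]. The protection is partial, because the excited qubit has only a weight $Z<1$ in that state. A Bell pair ends up with concurrence $Z^4$ and teleportation fidelity $(2+Z^4)/3$ [1,3], and recent applications to steering and dense coding have plateaus set by the same weight [4]. Periodic frequency jumps have been found numerically to raise the fidelity at recurring times [5]. Bound states have also been populated experimentally, by resonant driving and by frequency tuning [6]. Restoring the lost coherence was posed as an open problem in Ref. [1].

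Here we solve this problem within the same model. The coupling is never switched off, and the qubit is left alone between a write interval and a read interval. We establish three results for the storage error $\delta$.

(i) At every coupling above the bound-state threshold, frequency modulation of large amplitude $\Omega$ achieves $\delta\le\exp(-\frac15\sqrt{\Omega/\omega_c})$ for all storage times. A sudden detuning followed by an adiabatic return leaves an error of order $\Omega^{-2}$.

(ii) Every control of large strength $\Omega$ has $\delta\ge\exp(-14\sqrt{\Omega/\omega_c})$, even if it acts continuously and uses noiseless auxiliary qubits.

(iii) At every coupling below the threshold, the stored state is eventually lost, whatever the write and read operations.

The closest precedent for (i) and (ii) is the work of Khodjasteh, Erdélyi, and Viola [7]. They obtained matching exponential bounds for pure dephasing under $\pi$ pulses of limited rate, applied throughout the storage period.

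*Formulation*—With $\hbar=1$, the Hamiltonian is

$$H=\omega_0\sigma_+\sigma_-+\int_0^\infty\! d\omega\left[\omega\, b_\omega^\dagger b_\omega+\sqrt{J(\omega)}\,(\sigma_-b_\omega^\dagger+\sigma_+b_\omega)\right]+H_c(t),\tag{1}$$

where $\omega_0>0$ and the environment starts in its vacuum. As in Ref. [1],

$$J(\omega)=\eta_s\,\omega\,(\omega/\omega_c)^{s-1}e^{-\omega/\omega_c},\qquad \eta_s=\eta_0(e/s)^s,\qquad s>0 .\tag{2}$$

The control $H_c(t)$ is bounded and piecewise continuous. It acts on the qubit and possibly on an auxiliary system prepared in a fixed state. Its strength is $\Omega=\sup_t\|[H_c(t),\sigma_-]\|$, so operations on the auxiliary system alone are free. The error $\delta$ is one minus the entanglement fidelity between input and output. Constants implied by $O(\cdot)$ may depend on $s,\eta_0,\omega_0,\omega_c$, but never on $\Omega$ or the storage time.

Put $\mu=\int J\,d\omega$. The correlation function $f(t)=\int Je^{-i\omega t}d\omega=\mu(1+i\omega_ct)^{-s-1}$ has a finite integral $S=\int_0^\infty|f|\,dt$. Hence the self-energy

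$$\Sigma(z)=\int_0^\infty\frac{J(\omega)\,d\omega}{z-\omega}=-i\int_0^\infty f(t)e^{izt}dt\tag{3}$$

is uniformly continuous and bounded by $S$ for $\mathrm{Im}\,z\ge0$. For $\omega>0$ we have $\mathrm{Im}\,\Sigma(\omega)=-\pi J(\omega)$.

Frequency modulation is the special case $H_c=u(t)\sigma_+\sigma_-$, with $\Omega=\sup|u|$. Let $|e\rangle$ and $|g\rangle$ be the upper and lower qubit levels with the environment empty. Then $|g\rangle$ is stationary, while $|e\rangle$ evolves under $h+u(t)|e\rangle\langle e|$, where $h$ is the uncontrolled one-excitation Hamiltonian. The qubit undergoes amplitude damping with amplitude $p(t)=\langle e|\psi(t)\rangle$. Once the known phase of $p$ is removed,

$$\delta=1-\tfrac14(1+|p|)^2\le1-|p| .\tag{4}$$

For a static detuning, set $h_\Delta=h-\Delta|e\rangle\langle e|$. The vector $|e\rangle$ is cyclic, and $\langle e|(z-h_\Delta)^{-1}|e\rangle=[z-\omega_0+\Delta-\Sigma(z)]^{-1}$. The positive spectrum is therefore absolutely continuous, and $|e\rangle$ has spectral density

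$$\rho_\Delta(\omega)=\frac{J(\omega)}{|\omega-\omega_0+\Delta-\Sigma(\omega)|^2}.\tag{5}$$

A bound state of energy $-\nu<0$ exists when $\Delta$ equals

$$\Delta(\nu)=\nu+\omega_0-\int\frac{J\,d\omega}{\omega+\nu},\tag{6}$$

and it is given by

$$B_\nu=\sqrt{Z_\nu}\left(|e\rangle-\int d\omega\,\frac{\sqrt J}{\omega+\nu}\,b^\dagger_\omega|g\rangle\right),\qquad \frac1{Z_\nu}=\Delta'(\nu)=1+\int\frac{J\,d\omega}{(\omega+\nu)^2}.\tag{7}$$

Thus $h$ has a negative eigenvalue exactly when $\int J\,d\omega/\omega>\omega_0$, that is, when

$$\eta_0>\eta_c=\frac{(s/e)^s\,\omega_0}{\Gamma(s)\,\omega_c}.\tag{8}$$

We denote this eigenvalue by $-\epsilon$, and write $B=B_\epsilon$ and $Z=Z_\epsilon$. Without control, $|p(t)|\to Z$ [2,3].

*Strong coupling*—Let $\eta_0>\eta_c$. We apply a write modulation $u(t)$ on $[0,T]$, wait for an arbitrary time $\tau$, and then apply the same modulation in reverse order. Let $W$ be the write propagator, with

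$$W|e\rangle=\alpha B+\chi,\qquad \chi\perp B .$$

The Hamiltonian is real and symmetric in the basis $\{|e\rangle,b_\omega^\dagger|g\rangle\}$, so the read propagator is the transpose $W^{\mathsf T}$. Since $B$ is real, the final amplitude obeys

$$p=\alpha^2e^{i\epsilon\tau}+\chi^{\mathsf T}e^{-ih\tau}\chi,\qquad |p|\ge1-2\|\chi\|^2\quad\text{for all }\tau\ge0 .\tag{9}$$

It remains to make $\chi$ small. Define $\nu_1$ by $\Delta(\nu_1)=\Omega$, so that $\nu_1=\Omega+O(1)$. Switching to $u=-\Omega$ and returning slowly to $u=0$ loses the weight $1-Z_{\nu_1}\simeq\mu/\Omega^2$ at the first instant. We recover this weight by briefly interrupting the detuning, and only then begin the return. Cancelling the loss order by order is an idea taken from high-order decoupling [8] and noise shaping [9]. Here the cancellation has to include the full back-action of the environment.

Set

$$T_1=\frac1{2\omega_c},\qquad N=\left\lfloor\frac1{12}\sqrt{\Omega/\omega_c}\right\rfloor,\qquad t_j=\frac{j\pi}{2\nu_1},\tag{10}$$

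where $j$ runs over the nonnegative integers with $t_j+3/\Omega\le T_1$. Let $\Lambda$ be the simplex of vectors $x$ with $x_j\ge0$ and $\sum_jx_j\le3$. On $[0,T_1]$ we take $u=-\Omega$, except during pauses in which $u=0$. Pause $j$ begins at $t_j+\sum_{l<j}x_l/\Omega$ and lasts for $x_j/\Omega$. It therefore lies within $[t_j,t_j+3/\Omega]$.

With $v=u+\Omega$, Duhamel's formula reads

$$|\psi(t)\rangle=e^{-ih_\Omega t}\left[1-i\int_0^tdt'\,v(t')p(t')e^{ih_\Omega t'}\right]|e\rangle .\tag{11}$$

The part $\chi_1$ of $|\psi(T_1)\rangle$ orthogonal to $B_{\nu_1}$ consequently satisfies

$$\|\chi_1\|^2=\int_0^\infty d\omega\,\rho_\Omega(\omega)\left|1-i\int_0^{T_1}v\,p\,e^{i\omega t}dt\right|^2 .\tag{12}$$

We shall show that, for large $\Omega$, some $x\in\Lambda$ gives

$$i\int_0^{T_1}v(t)p(t)Q(t)\,dt=Q(0)\tag{13}$$

for every complex polynomial $Q$ of degree at most $N$. These equations are nonlinear, because $p$ depends on $x$.

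We first isolate their linear part. The matrix element $\langle e|e^{-ih_\Omega t}|e\rangle$ differs from $e^{i\nu_1t}$ by at most $2(1-Z_{\nu_1})=O(\Omega^{-2})$. Let $\theta(t)=\int_0^tv\,dt'\le3$. Projecting Eq. (11) on $|e\rangle$ and using Gronwall's inequality gives

$$p(t)=e^{i\nu_1t-i\theta(t)}+O(\Omega^{-2}),$$

uniformly in $x$ and $t$. During pause $j$ we have $t=t_j+\theta(t)/\Omega$, and so $p=i^j+O(\Omega^{-1})$ there.

Let $\|Q\|$ be the maximum of $|Q|$ on $[0,T_1]$. Markov's inequality [10] gives

$$\|Q'\|\le\frac{2N^2}{T_1}\|Q\|\le\frac\Omega{36}\|Q\| .\tag{14}$$

Thus $Q$ stays within $\|Q\|/12$ of $Q(t_j)$ during pause $j$. The left side of Eq. (13) can then be written as $\ell_x(Q)+E_x(Q)$, where

$$\ell_x(Q)=\sum_jx_j\,i^{j+1}Q(t_j),\qquad |E_x(Q)|\le\left[\tfrac14+O(\Omega^{-1})\right]\|Q\| .\tag{15}$$

The functional $E_x$ is continuous in $x$, since $v$ varies continuously in $L^1$ and $p$ then varies continuously in the maximum norm.

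Next we determine which functionals $\ell_x$ are available. Suppose that $|Q|$ is largest at $t_*$. Four consecutive points $t_j$ lie within $2\pi/\nu_1+3/\Omega<9.3/\Omega$ of $t_*$. For one of them, the argument of $i^{j+1}Q(t_*)$ lies in $[-\pi/4,\pi/4]$. Putting $x_j=3$ there and using Eq. (14), we find

$$\max_{x\in\Lambda}\mathrm{Re}\,\ell_x(Q)\ge3\left(\frac1{\sqrt2}-\frac{9.3}{36}\right)\|Q\|\ge\frac43\|Q\| .\tag{16}$$

By the separating-hyperplane theorem, the compact convex set $\{\ell_x:x\in\Lambda\}$ contains every linear functional of norm at most $4/3$ on these polynomials.

For large $\Omega$, Eq. (15) shows that $Q\mapsto Q(0)-E_x(Q)$ is such a functional. The set

$$\{x'\in\Lambda:\ \ell_{x'}(Q)=Q(0)-E_x(Q)\text{ for all }Q\}$$

is therefore nonempty and convex for each $x\in\Lambda$, and its dependence on $x$ has a closed graph. Kakutani's theorem [11] states that a set-valued map of a compact convex set with these properties has a fixed point. The fixed point solves Eq. (13).

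We may now subtract any polynomial of degree at most $N$ from $e^{i\omega t}$ in Eq. (12), including its value at $t=0$. Bernstein's theorem [10] concerns a function analytic and bounded by $M$ in the ellipse with foci $0,T_1$ and semiaxis sum $\varrho T_1/2$. It provides a polynomial approximation on $[0,T_1]$ with error at most $2M\varrho^{-N}/(\varrho-1)$. For $\varrho=4$ the minor semiaxis is $15/(32\omega_c)$. Using $\int|vp|\,dt\le3$ and Eq. (5), we obtain

$$\|\chi_1\|^2\le\frac{64}{9}\,\frac{16^{-N}}{(\Omega-\omega_0-S)^2}\int_0^\infty J\,e^{15\omega/(16\omega_c)}d\omega=O\!\left(\Omega^{-2}16^{-N}\right).\tag{17}$$

The lowest-order version is explicit. A single pause with $x_3=1$ makes the expression inside the modulus in Eq. (12) of order $(\omega+\omega_c)/\Omega$. This already reduces the loss from order $\Omega^{-2}$ to $O(\Omega^{-4})$.

The second stage carries $B_{\nu_1}$ into $B$ in a time $T_2$. We use the adiabatic expansion with boundary cancellation [12], and give the estimates because they must be uniform in $\Omega$. With $r=(t-T_1)/T_2\in[0,1]$, take

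$$u=-\Delta(\nu),\qquad\nu=\epsilon\,e^{\lambda(r)},\qquad\lambda(r)=\lambda_1\left[1-c_N\int_0^r[4r'(1-r')]^Ndr'\right].\tag{18}$$

Here $\lambda_1=\ln(\nu_1/\epsilon)$, and $c_N=O(\sqrt N)$ is fixed by $\lambda(1)=0$. Let $A=h_{\Delta(\nu)}+\nu$. Let $R$ be its inverse on the complement of $B_\nu$, with $RB_\nu=0$.

For a small fixed $a>0$, both $B_\nu$ and $R$ are analytic and uniformly bounded for $\lambda$ within $2a$ of $[0,\infty)$. For $B_\nu$ this follows from Eq. (7). For $R$, note that at real $\lambda$ the zero eigenvalue of $A$ is isolated by a gap $\nu\ge\epsilon$. A complex change of $\lambda$ by at most $2a$ changes $A$ by $O(a\nu)$, because $\Delta'$ is bounded. The formula $R=(2\pi i)^{-1}\oint(A-z)^{-1}dz/z$, on the circle $|z|=\nu/2$, then continues $R$ with norm $O(1/\nu)$.

With primes denoting $d/dr$, define

$$\psi_0=B_\nu,\qquad\psi_{j+1}=iR\psi_j'+B_\nu\int_0^r(B_\nu')^{\mathsf T}\,iR\psi_j'\,dr' .\tag{19}$$

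Since $B_\nu^{\mathsf T}B_\nu'=0$ and $B_\nu^{\mathsf T}R=0$, we have $B_\nu^{\mathsf T}\psi_j'=0$, and hence $A\psi_{j+1}=i\psi_j'$. After the dynamical phase is removed, the Schrödinger equation is $i\psi'=T_2A\psi$. The sum $\sum_{j=0}^NT_2^{-j}\psi_j$ solves it up to the residual $iT_2^{-N}\psi_N'$.

By induction, $\psi_j'$ has a zero of order at least $N-j$ at both endpoints. The sum therefore equals $B_{\nu_1}$ at $r=0$ and is proportional to $B$ at $r=1$. By unitarity, the amplitude lost during the ramp is at most $T_2^{-N}\max_r\|\psi_N'\|$.

Within a distance $N^{-1/2}$ of $[0,1]$ in the complex plane, $|4r(1-r)|\le1+O(1/N)$, so that $\lambda'=O(\lambda_1\sqrt N)$. Let $d$ be a small constant times $1/(\lambda_1\sqrt N)$. In the $d$-neighborhood of $[0,1]$, $\lambda$ then stays within $a$ of $[0,\lambda_1]$. Integrating first along the real axis shows that $\int\|B_\nu'\|\,|dr|=O(\lambda_1)$ there.

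We apply Cauchy's estimate to each derivative, shrinking the neighborhood by $d/(N+1)$ each time. Each step of Eq. (19) multiplies the bound by at most $G=O(\lambda_1N/d)$, and so

$$\max_r\|\psi_N'\|=O(N/d)\,G^N,\qquad G=O(N^{3/2}\lambda_1^2).$$

With $T_2=8G$, the lost amplitude is $o(4^{-N})$. Together with Eq. (17), this gives $\|\chi\|=o(4^{-N})$. Since $(\ln16)/12>1/5$, Eqs. (4) and (9) yield, for all sufficiently large $\Omega$,

$$\boxed{\ \delta\le1-|p|\le\exp\left(-\tfrac15\sqrt{\Omega/\omega_c}\right)\quad\text{for every }\tau\ge0 .\ }\tag{20}$$

The modulation takes values in $[-\Omega,0]$ and does not depend on $\tau$ or on the stored state. Its duration is $T=T_1+T_2=O(\Omega^{3/4}\ln^2\Omega)$.

*Optimality*—Now allow any $\eta_0>0$ and any control of strength at most $\Omega$. The control may act at all times up to a final time $t_f\ge1/\Omega$. It may be followed by an arbitrary instantaneous decoding of the qubit and auxiliary system. We shall exhibit one environment mode that always retains information about the input.

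For an initial state $\Psi$ with the environment empty, put $X(t)=\sigma_-(t)\Psi$ in the Heisenberg picture. The equations of motion give

$$b_\omega(t)\Psi=-i\sqrt{J}\int_0^te^{-i\omega(t-t')}X(t')\,dt',\tag{21}$$

$$i\dot X=\omega_0X-\sigma_z(t)Y+[\sigma_-,H_c](t)\Psi,\qquad Y(t)=-i\int_0^tf(t-t')X(t')\,dt'.\tag{22}$$

These hold however many excitations the control creates. They imply $\|X\|\le1$, $\|Y\|\le S$, and $\|\dot X\|\le\Omega+\omega_0+S$. Let $\Psi_e$ and $\Psi_g$ be the initial states for the two qubit levels. The function $m(t)=\langle\Psi_g|\sigma_-(t)|\Psi_e\rangle$ then satisfies $m(0)=1$, $|m|\le1$, and $|\dot m|\le\Omega+\omega_0+S$.

We test $m$ against a band-limited function of Kaiser-window type [13]. Set $t_c=1/(2\omega_c)$, $t_b=\sqrt3\,t_c$, and $L^2=\Omega/(2t_b)$, and define

$$k(t)=e^{i(6L+\omega_c)t}\left(\frac{\sin y}{y}\right)^6,\qquad y^2=L^2t(t+2t_b).\tag{23}$$

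The second factor is entire in $t$, has exponential type $6L$, and is square integrable. By the Paley–Wiener theorem, $k(t)=\int\phi(\omega)\sqrt{J}\,e^{i\omega t}d\omega$ with $\phi$ supported in $[\omega_c,\omega_c+12L]$. On this interval $J\ge\eta_s\omega_ce^{-\omega/\omega_c}$, so Plancherel's theorem gives

$$\|\phi\|^2\le\frac1{2\pi\eta_s\omega_c}\int_{-\infty}^\infty|k(t-it_c)|^2dt=O\!\left(e^{36Lt_c}\right).\tag{24}$$

For the last step, observe that on the line $\mathrm{Im}\,t=-t_c$,

$$(\mathrm{Im}\,y)^2=\tfrac12\left(|y^2|-\mathrm{Re}\,y^2\right)\le L^2(t_c^2+t_b^2)=4L^2t_c^2 .$$

Hence $|k|\le e^{1/2+18Lt_c}\min(1,|y|^{-6})$ on that line.

Consider the mode operator $c=\int\phi(\omega)e^{i\omega t_f}b_\omega\,d\omega$. Equation (21) gives $c(t_f)\Psi=-i\int_0^{t_f}kX\,dt$. Because $y^2\ge\Omega t$ for $t\ge0$,

$$\|c(t_f)\Psi\|\le\int_0^\infty\min\{1,(\Omega t)^{-3}\}\,dt=\frac3{2\Omega}.\tag{25}$$

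Let $\beta=\langle\Psi_g|c(t_f)|\Psi_e\rangle$ and $\Omega'=\Omega+\omega_0+S+6L+\omega_c$. The bounds on $m$ give

$$|\beta|\ge\mathrm{Re}\int_0^{t_f}k\,m\,dt\ge\int_0^\infty\left(\frac{\sin y}y\right)^6(1-\Omega't)\,dt .$$

We could extend the integral because its integrand is nonpositive for $t>1/\Omega$. Since $\Omega'/\Omega\to1$, dominated convergence shows that $\Omega$ times the right side tends to

$$2\int_0^\infty\sin^6y\,\left(y^{-5}-y^{-3}\right)dy=\tfrac92\ln3-7\ln2>0.09 .\tag{26}$$

To relate $\beta$ to the error, let the input be maximally entangled with a reference qubit. Let $\Phi$ be the final pure state, with the decoding represented by an isometry. If $\Pi$ projects the reference and output on the ideal Bell state, then $\delta=\|(1-\Pi)\Phi\|^2$.

The operator $\hat M=|g\rangle\langle e|_{\rm ref}\otimes c$ has expectation value $\beta/2$. It also satisfies $\Pi\hat M\Pi=0$, because $|g\rangle\langle e|$ is traceless and $c$ commutes with $\Pi$. The Cauchy–Schwarz inequality and $[c,c^\dagger]=\|\phi\|^2$ then give

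$$\tfrac12|\beta|\le\sqrt\delta\left(\|c\Phi\|+\|c^\dagger\Phi\|\right)\le\sqrt\delta\left(3/\Omega+\|\phi\|\right).\tag{27}$$

Finally, $36Lt_c=18\cdot3^{-1/4}\sqrt{\Omega/\omega_c}<13.7\sqrt{\Omega/\omega_c}$. Equations (24), (26), and (27) imply, for all sufficiently large $\Omega$,

$$\boxed{\ \delta\ge\exp\left(-14\sqrt{\Omega/\omega_c}\right)\quad\text{for every control and every }t_f\ge1/\Omega .\ }\tag{28}$$

The least control strength that achieves a small error $\delta$ is therefore of order $\omega_c\ln^2(1/\delta)$. Frequency modulation at the two ends of the storage period attains this order.

*Weak coupling*—For $\eta_0<\eta_c$ there is no bound state with one excitation. A general write operation creates many excitations, however, and one might hope to store information in them. We now exclude this. Relaxation has been proved for general massless spin-boson models at sufficiently small coupling [14]. For the model (1), the following argument covers the whole range $0<\eta_0<\eta_c$.

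Let an arbitrary fixed control act on $[0,T]$, after which its auxiliary system is discarded. In this section, constants may depend on the lengths of the write and read intervals. For $t>T$, Eq. (22) and the identity $\sigma_z(t)X=-X$ give

$$\langle X|\omega_0X+Y-i\dot X\rangle=0,\qquad\|\dot X\|\le\omega_0\|X\|+\|Y\| .\tag{29}$$

Put $\xi=wX$, where $w(t)$ vanishes up to $T$, rises linearly to one at $T+1/\omega_c$, and then stays constant. Let $Y_1$ be defined like $Y$, with $\xi$ in place of $X$. Since $f$ is bounded and integrable, so is $\|Y-Y_1\|$. Therefore, for $t\ge0$,

$$\langle\xi|\omega_0\xi+Y_1-i\dot\xi\rangle=r_1(t),\qquad\|\dot\xi\|^2\le3\omega_0^2\|\xi\|^2+3\|Y_1\|^2+r_2(t),$$

with integrable remainders $r_1$ and $r_2$.

Multiply both relations by $e^{-2\gamma t}$, with $\gamma>0$, and integrate. Write $\hat\xi(z)=\int_0^\infty e^{izt}\xi\,dt$ and $n_\gamma(\omega)=\|\hat\xi(\omega+i\gamma)\|^2/2\pi$. Plancherel's theorem yields

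$$\left|\int_{-\infty}^\infty D(\omega+i\gamma)\,n_\gamma\,d\omega\right|\le C_1,\qquad\int_{-\infty}^\infty(\omega^2-K)\,n_\gamma\,d\omega\le C_2,\tag{30}$$

where $D(z)=\omega_0+\Sigma(z)-z$ and $K=3\omega_0^2+3S^2$. The constants $C_1,C_2$ do not depend on $\gamma$.

Below the threshold, $D_0=D(0)>0$, and $D(\omega)\ge D_0$ for $\omega\le0$. The continuous function

$$V(\omega)=\mathrm{Re}\,D(\omega)+\frac{D_0}{2K}(\omega^2-K)$$

is thus at least $D_0/2$ for $\omega\le0$, and it diverges as $\omega\to+\infty$. The set on which $V\le D_0/4$ is a compact subset of $(0,\infty)$, and there $-\mathrm{Im}\,D=\pi J>0$. Since $\mathrm{Im}\,D\le0$ everywhere, a large enough $\kappa$ makes $V-\kappa\,\mathrm{Im}\,D\ge D_0/4$ on the whole real axis.

By uniform continuity, this combination remains above $D_0/8$ when $D(\omega)$ is replaced by $D(\omega+i\gamma)$ with $\gamma$ small. Equation (30) then bounds $\int n_\gamma\,d\omega=\int_0^\infty e^{-2\gamma t}\|\xi\|^2dt$ independently of $\gamma$. Hence

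$$\int_0^\infty\langle\sigma_+\sigma_-\rangle_t\,dt=\int_0^\infty\|X\|^2dt<\infty .\tag{31}$$

As $\dot X$ is bounded, $\|X(t)\|\to0$. By Eq. (21), the occupation of any fixed mode whose wave function is smooth and compactly supported in $(0,\infty)$ also tends to zero, since its time kernel is integrable.

A read operation cannot reach the remaining modes. Allow it any control of fixed duration $T_r$, a fresh auxiliary system, and any decoding. In the interaction picture of the free environment, the qubit couples to the modes $\sqrt J\,e^{i\omega t}$ with $0\le t\le T_r$. These form a compact set in $L^2$. For any $\vartheta>0$, they lie within $\vartheta$ of a finite-dimensional space $\mathcal M$ spanned by smooth modes of the above kind.

By Duhamel's formula, restricting the coupling to $\mathcal M$ changes the final state vector by at most $2\vartheta T_r\sup_t\sqrt{\bar n+1}$, where $\bar n$ is the mean number of bosons. This number is bounded independently of $\tau$ and of the read control. Indeed, $|d\bar n/dt|\le2\sqrt{\mu\bar n}$ under any control, and the total excitation number is conserved while waiting.

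The qubit and the modes in $\mathcal M$ approach their ground state as $\tau\to\infty$. Letting $\vartheta\to0$ afterwards, we conclude that **for $0<\eta_0<\eta_c$ the output becomes independent of the input, for all write and read operations of fixed duration.**

The same reasoning gives the best possible restoration by readout alone at strong coupling. Without a write operation, $|e\rangle$ evolves into $\sqrt Z\,e^{i\epsilon\tau}B$ plus a continuum part that tends weakly to zero. Enlarge $\mathcal M$ to contain the bosonic part of $B$. The state of the qubit and $\mathcal M$ then approaches the output of an amplitude-damping channel with $|p|=\sqrt Z$, with $B$ in the role of the upper level. Every readout is asymptotically a post-processing of this channel. Our read modulation gives $|p|\to|\alpha|\sqrt Z$, and so attains this limit as $\Omega\to\infty$.

*Two qubits*—Consider the Bell state $(|ee\rangle+|gg\rangle)/\sqrt2$, with each qubit coupled to its own copy of the environment. For identical amplitude-damping channels, the concurrence and the maximum teleportation fidelity are [1]

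$$C=|p|^4,\qquad F=\tfrac13\left(2+|p|^4\right).\tag{32}$$

Suppose that each party applies the write and read modulations locally. For $\eta_0>\eta_c$ and large $\Omega$, Eq. (20) gives

$$C\ge1-4e^{-\frac15\sqrt{\Omega/\omega_c}},\qquad F\ge1-\tfrac43e^{-\frac15\sqrt{\Omega/\omega_c}}\tag{33}$$

for every storage time. The scheme is deterministic and needs no communication or extra copies. With local readout alone, the best long-time concurrence is $Z^2$, since local post-processing cannot increase concurrence.

For $\omega_0=0.1\omega_c$, Eq. (8) gives $\eta_c\simeq0.024$, $0.037$, and $0.067$ for $s=\frac12$, $1$, and $3$. The weak coupling $\eta_0=0.01$ of Ref. [1] lies below all three values, so no local write and read operations preserve entanglement there at long times. Its strong coupling $\eta_0=0.5$ lies above all three. The table compares the long-time values for the most favorable case reported there, $s=3$. The first row is quoted from Ref. [1], and the others follow from Eq. (32) as $\Omega\to\infty$.

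| Protocol | $C$ | $F$ |
|---|---|---|
| No control | $Z^4\simeq0.472$ | $0.824$ |
| Read modulation only | $Z^2\simeq0.687$ | $0.896$ |
| Write and read modulation | $1$ | $1$ |

*Discussions*—The plateau found in earlier work comes from two separate losses. One occurs when the bare qubit is projected on the bound state, and the other when the bound state is projected back on the bare qubit. Readout can remove only the second, while the first must be prevented at the start. Once both are removed, the size of $Z$ no longer limits the fidelity, and only the existence of the bound state matters.

Like Ref. [1], we assume zero temperature and an excitation-conserving coupling. Such a coupling is unaffected by a common shift of all frequencies. The point $\omega=0$ may thus be regarded as a band edge, with $\omega_0+u<0$ meaning that the qubit is tuned into the gap.

The bounds (20) and (28) are asymptotic in $\Omega$, and we have not optimized the constants $1/5$ and $14$. The pause lengths are shown to exist as a solution of the $N+1$ complex equations (13), but we have no closed form for them. The lower bound assumes that the state is supplied in one bare qubit rather than already encoded. We have not treated the critical point $\eta_0=\eta_c$.

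In summary, the partial quenching of decoherence by strong amplitude-damping noise can be made arbitrarily close to complete by acting on the qubit only when it is written and read. The control strength needed for an error $\delta$ is of order $\omega_c\ln^2(1/\delta)$, and this order is optimal. The bound-state threshold separates couplings that allow arbitrarily accurate storage for unlimited times from those that allow no permanent storage.
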